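\documentclass[12pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Short proofs for groups with EDT0L presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartholdi, Pernak and Rauzy identified the groups that have an EDT0L presentation with the finitely L-presented groups. They separated this class from the recursively presented groups by constructing a residually nilpotent group with solvable word problem whose nilpotent quotients cannot be computed. We give simpler, self-contained proofs of both theorems. For the first, we write down an L-presentation directly from the grammar, using no theorem on formal languages. For the second, we take two $3\times 3$ matrices over $\mathbb{F}_3[t,t^{-1}]$ and kill a set of central monomials. Reduction modulo $t^{3^k}-1$ then replaces the analysis of the lower central series of Hall's group.
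\end{abstract}

\section{Introduction}

The relators of a group presentation form a formal language, and one may measure how complicated a group is by how simple this language can be made. Following Bartholdi, Pernak and Rauzy \cite{BPR}, write $\pi(\text{LAN})$ for the class of finitely generated groups that can be defined by a set of relators belonging to the family of languages LAN. Finite languages give the finitely presented groups, and the family REC of recursive languages gives the recursively presented ones.

Many familiar groups lie between these extremes. For instance, Lysenok \cite{Lys} showed that defining relators for the Grigorchuk group are obtained by applying one substitution repeatedly to finitely many words. Bartholdi \cite{Bar} turned this into the general notion of a finite \emph{L-presentation}. In language theory, iterated substitutions give rise to the family EDT0L.

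Two main theorems of \cite{BPR} locate the class $\pi(\text{EDT0L})$: one identifies it, and the other produces a group outside it. We reprove both from the definitions. Beyond elementary algebra, we use only that finite $p$-groups are nilpotent and that the halting problem is undecidable.

\subsection{First result: EDT0L presentations and L-presentations}

\begin{theoremalpha}[\cite{BPR}]\label{thm:A}
The finitely L-presented groups are exactly the groups with an EDT0L presentation, and
$$\pi(\mathrm{EDT0L})=\pi(\mathrm{DTF0L{+}FIN}).$$
\end{theoremalpha}

The difficulty is that an EDT0L grammar discards the words that contain a non-terminal, whereas an L-presentation imposes every word that it generates. In \cite{BPR} this is handled by quoting the equality $\text{EDT0L}=\text{HDT0L}$ of Nielsen, Rozenberg, Salomaa and Skyum \cite{NRSS}, after which auxiliary generators are eliminated by Tietze transformations.

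We keep the elimination and dispense with the quoted theorem. In a group, an unwanted relator need not be discarded: it is enough to make it trivial. So we label each letter of a word by the set of all letters of that word, and kill the generators whose label contains a non-terminal. Recording the set of letters present is a classical device for L-systems, and it serves in \cite[Section 2.1.3]{BPR} to study regular control.

\subsection{Second result: uncomputable nilpotent quotients}

Let $\gamma_1(G)=G$ and $\gamma_{n+1}(G)=[\gamma_n(G),G]$. From a finite L-presentation of $G$ one can compute the groups $G/\gamma_n(G)$ \cite{BEH} and recognise the finite quotients of $G$ \cite{Har}. For finite quotients, Rauzy showed that a solution to the word problem is not enough.

\begin{theorem}[\cite{Rau}]\label{thm:Rauzy}
Some finitely generated residually finite group with solvable word problem admits no algorithm deciding which maps from its generators to finite groups extend to homomorphisms.
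\end{theorem}

The nilpotent counterpart has the longest proof in \cite{BPR}, and it is here that the simplification is greatest.

\begin{theoremalpha}[\cite{BPR}]\label{thm:B}
There is a two-generated, centre-by-metabelian, residually nilpotent group $H$ with solvable word problem for which a finite presentation of $H/\gamma_n(H)$ cannot be computed from $n$.
\end{theoremalpha}

\begin{corollaryalpha}[\cite{BPR}]\label{cor:C}
The group $H$ has no EDT0L presentation. In particular, $\pi(\mathrm{EDT0L})\neq\pi(\mathrm{REC})$.
\end{corollaryalpha}

The original proof identifies pairs of iterated commutators in the centre of a group of Hall \cite{Hal}. To control the result, it establishes a second presentation of Hall's group, presentations of its lower central quotients, a second basis of its centre, and binomial formulas for commutators of unitriangular matrices of every size.

We need none of these steps, because we work with finite $3$-groups. If finite $3$-groups separate the elements of $H$, then $H$ is residually nilpotent. If the homomorphisms from $H$ to finite $3$-groups cannot be counted, then its nilpotent quotients cannot be computed. Both properties will be read off from the set
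$$\{0\}\cup\{\pm(3^n+3^{n+s}) : \text{the $n$-th Turing machine halts in exactly $s$ steps}\}.$$
The same group proves Theorem \ref{thm:Rauzy}. Moreover, since the number of homomorphisms is an isomorphism invariant, the presentations in Theorem \ref{thm:B} may be on arbitrary generators, with no specified relation to those of $H$.

The ingredients have a history. Encoding information in the centre of a soluble group is Hall's idea \cite{Hal}, and the triangular matrix form of his example is classical. Meskin \cite{Mes} constructed a residually finite centre-by-metabelian group with unsolvable word problem. Dyson \cite{Dys} obtained residually finite doubles of the lamplighter group from profinitely closed subsets of $\Z$. Rauzy proved Theorem \ref{thm:Rauzy} by applying her construction to a closed recursive set whose images modulo integers cannot be computed. This is the argument closest to ours: we carry its strategy over to Hall's group and the $3$-adic topology, where the set can be given by the formula above. Finally, Vandeputte \cite{Van} uses the classes $\pm3^n$ modulo $3^{n+1}$ to define central quotients of Hall's group, in a study of conjugacy separability.

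\subsection{Scope and open problems}

The paper \cite{BPR} also treats the marked isomorphism problem and gives algorithms for abelian-by-nilpotent, free and hyperbolic quotients. We neither use nor reprove those results. Our proof of Theorem \ref{thm:A} adds generators, as does the original one, so it does not address the following question, to which \cite{BPR} conjectures a negative answer.

\begin{problem}
Can every EDT0L presentation be replaced by a DTF0L+FIN presentation on the same generators?
\end{problem}

\section{Preliminaries}

\subsection{Languages}

All alphabets are finite, and $A^*$ is the free monoid on $A$. If $\Phi$ is a set of endomorphisms of a monoid or group, $\Phi^*$ is the monoid they generate, and $\Phi^*(W)$ is the set of all $\phi(w)$ with $\phi\in\Phi^*$ and $w\in W$.

\begin{definition}
A language $L\subseteq\Sigma^*$ is
\begin{enumerate}
\item \textbf{DTF0L+FIN} if $L=Q\cup\Phi^*(R)$ for finite sets $Q,R\subseteq\Sigma^*$ and a finite set $\Phi$ of endomorphisms of $\Sigma^*$;
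\item \textbf{EDT0L} if $L=\Phi^*(w_0)\cap\Sigma^*$ for an alphabet $A\supseteq\Sigma$, a word $w_0\in A^*$ and a finite set $\Phi$ of endomorphisms of $A^*$.
\end{enumerate}
\end{definition}

The letters of $A\setminus\Sigma$ are the \textbf{non-terminals}. The endomorphisms may erase letters, and need not fix those of $\Sigma$.

\subsection{Presentations}

Let $F_S$ be the free group on a finite set $S$. A presentation $\langle S\mid L\rangle$ is \textbf{in} a family of languages if $L$, as a language over $\Sigma=S\sqcup S^{-1}$, belongs to that family.

\begin{definition}[\cite{Bar}]
A \textbf{finite L-presentation} $\langle S\mid Q\mid\Phi\mid R\rangle$ consists of a finite set $S$, finite sets $Q,R\subseteq F_S$ and a finite set $\Phi$ of endomorphisms of $F_S$. It defines the group $\langle S\mid Q\cup\Phi^*(R)\rangle$.
\end{definition}

Finite presentations are the case $R=\emptyset$. We write $[x,y]=x^{-1}y^{-1}xy$. A group is \textbf{centre-by-metabelian} if its second derived subgroup is central; this property passes to subgroups and quotients. A group is \textbf{residually $3$-finite} if each non-trivial element has non-trivial image under some homomorphism to a finite $3$-group. Algorithms receive finite groups as multiplication tables.

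\section{From EDT0L presentations to L-presentations and back}

We prove Theorem \ref{thm:A} in the following form.

\begin{theorem}
Each of the following descriptions of a group $G$ can be effectively converted into the others:
\begin{enumerate}
\item a finite L-presentation;
\item a presentation in DTF0L+FIN;
\item a presentation in EDT0L.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Write the elements of $Q$ and $R$ as words. Replace each $\phi\in\Phi$ by the endomorphism of $\Sigma^*$ that sends each letter $x$ to a word representing $\phi(x)$.

$(2)\Rightarrow(3)$. Let the relators be $Q\cup\Phi^*(R)$. Add to $\Sigma$ a letter $\star$ and a primed copy $\Sigma'$ of $\Sigma$. Take the following endomorphisms, each fixing the letters not mentioned:
\begin{itemize}
\item for each $w\in Q\cup R'$, the one with $\star\mapsto w$;
\item for each $\phi\in\Phi$, the one with $x'\mapsto\phi(x)'$ for all $x\in\Sigma$;
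\item the one with $x'\mapsto x$ for all $x\in\Sigma$.
\end{itemize}
The orbit of $\star$ is $\{\star\}\cup\Phi^*(R)'\cup Q\cup\Phi^*(R)$, and it meets $\Sigma^*$ in $Q\cup\Phi^*(R)$.

$(3)\Rightarrow(1)$. Let $G=\langle S\mid\Phi^*(w_0)\cap\Sigma^*\rangle$, where $\Phi$ acts on $A^*$. Introduce a set of new generators
$$Y=\{x_B : x\in B\subseteq A\}.$$
(In particular $s_B$ and $(s^{-1})_B$ are independent generators.) For $u\in B^*$, let $u_B\in F_Y$ be obtained by giving every letter of $u$ the label $B$. Put $\widehat u=u_B$ when $B$ is exactly the set of letters of $u$. For $\phi\in\Phi$, let $\phi B$ be the set of letters occurring in the words $\phi(x)$, $x\in B$.

Define endomorphisms $\widehat\phi$ of $F_{S\sqcup Y}$ and a retraction $\theta\colon F_{S\sqcup Y}\to F_S$, all fixing $S$, by
$$\widehat\phi(x_B)=\phi(x)_{\phi B},\qquad
\theta(x_B)=\begin{cases}x&\text{if }B\subseteq\Sigma,\\ 1&\text{otherwise.}\end{cases}$$
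If $B$ is the set of letters of $u$, then $\phi B$ is the set of letters of $\phi(u)$. Hence, for all $u\in A^*$,
$$\widehat\phi(\widehat u)=\widehat{\phi(u)},\qquad
\theta(\widehat u)=\begin{cases}u&\text{if }u\in\Sigma^*,\\ 1&\text{otherwise.}\end{cases}$$
Now consider the finite L-presentation
$$\big\langle\, S\sqcup Y\ \big|\ \{y^{-1}\theta(y):y\in Y\}\ \big|\ \{\widehat\phi:\phi\in\Phi\}\ \big|\ \{\widehat{w_0}\}\,\big\rangle.$$
By the first identity, its iterated relators are the $\widehat u$ with $u\in\Phi^*(w_0)$. Eliminating the generators $y\in Y$ through the relations $y=\theta(y)$ leaves $\langle S\mid\theta(\widehat u),\ u\in\Phi^*(w_0)\rangle$. By the second identity, this is $G$.
\end{proof}

\section{Counting homomorphisms to finite groups}

We record two elementary facts. The first is essentially due to Hartung \cite{Har}. The second rests on the observation, made in \cite{Rau}, that the failure of a map to extend to a homomorphism can always be detected.

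\begin{lemma}\label{lem:count}
From a finite L-presentation of a group $G$ and a finite group $P$, one can compute $|\Hom(G,P)|$.
\end{lemma}

\begin{proof}
Let $G=\langle S\mid Q\mid\Phi\mid R\rangle$. For each $h$ in the finite set $\Hom(F_S,P)=P^S$, compute $\{h\circ\phi:\phi\in\Phi^*\}$ by closing $\{h\}$ under precomposition with the elements of $\Phi$. Then $h$ factors through $G$ if and only if $h$ kills $Q$ and every member of this set kills $R$.
\end{proof}

\begin{lemma}\label{lem:list}
Let $G$ be a group with a finite generating set $S$ and solvable word problem. From a finite group $P$ and the number $|\Hom(G,P)|$, one can determine which maps $S\to P$ extend to homomorphisms $G\to P$.
\end{lemma}

\begin{proof}
List all maps $S\to P$. Enumerate the words that are trivial in $G$, and cross out a map as soon as it fails to kill one of them. The maps that are eventually crossed out are exactly those that do not extend. Stop when $|\Hom(G,P)|$ maps remain.
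\end{proof}

\section{A residually $3$-finite group with uncomputable nilpotent quotients}

Theorem \ref{thm:B} and Corollary \ref{cor:C} will follow from the next statement.

\begin{theorem}\label{thm:main}
There is a two-generated, centre-by-metabelian, residually $3$-finite group $H$ with solvable word problem such that no algorithm computes $|\Hom(H,P)|$ from a finite $3$-group $P$.
\end{theorem}

We also recover the companion result of \cite[Section 5]{BPR}, that residual nilpotence need not be effective.

\begin{theorem}\label{thm:noneff}
For the same group $H$, no algorithm computes, from a word $w$ that is non-trivial in $H$, an integer $N$ with $w\notin\gamma_N(H)$.
\end{theorem}

\subsection{A matrix form of Hall's construction}

Let $q$ be $0$ or a power of $3$. The ring $\Lambda_q=\mathbb{F}_3[t,t^{-1}]/(t^q-1)$ has as a basis the monomials $t^i$, $i\in\Z/q\Z$. Let $U_q$ be the group of matrices
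$$(\tau,u,v,z)=\begin{pmatrix}1&u&z\\0&\tau&v\\0&0&1\end{pmatrix},\qquad \tau\in\langle t\rangle,\quad u,v,z\in\Lambda_q.$$
For $q\ne0$ it is a finite $3$-group, of order $q\cdot3^{3q}$. The product is
$$(\tau,u,v,z)(\tau',u',v',z')=(\tau\tau',\ u\tau'+u',\ v+\tau v',\ z+z'+uv').$$
So the elements $c(z)=(1,0,0,z)$ form a central subgroup isomorphic to $(\Lambda_q,+)$, and
\begin{equation}\label{eq:comm}
[(1,u,v,z),(1,u',v',z')]=c(uv'-u'v).
\end{equation}
Every element of $[U_q,U_q]$ has $\tau=1$, so \eqref{eq:comm} shows that $U_q$ is centre-by-metabelian.

Put $a=(t,0,0,0)$ and $b=(1,1,1,0)$, and define the words $b_i=a^{-i}ba^i$ and $d_i=[b_i,b]$. Then $b_i=(1,t^i,t^{-i},0)$, and therefore
\begin{equation}\label{eq:d}
d_i=c(t^i-t^{-i}).
\end{equation}

For $J\subseteq\Z$, set
$$U_q(J)=U_q/\langle c(t^j):j\in J\rangle.$$
A matrix is trivial in $U_q(J)$ exactly when it is of the form $c(z)$ and every monomial of $z$ is $t^j$ for some $j\in J$. Whenever $I\subseteq J$, reduction modulo $t^q-1$ gives a homomorphism $U_0(I)\to U_q(J)$. We keep the names $a$ and $b$ in all these groups.

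\subsection{Construction of the group}

Let $M_0,M_1,\dots$ be an effective list of all Turing machines, run on empty input. We count steps so that every run takes at least one. Define
$$I=\{0\}\cup\{\pm(3^n+3^{n+s}) : M_n\text{ halts in exactly $s$ steps}\},\qquad H=\langle a,b\rangle\le U_0(I).$$
The group $H$ is two-generated and centre-by-metabelian. Since $s\geq1$, the set $I$ has two elements of $3$-adic valuation $n$ if $M_n$ halts, and none otherwise.

\begin{lemma}\label{lem:wp}
The word problem of $H$ is solvable.
\end{lemma}

\begin{proof}
Membership of an integer $i$ in $I$ is decidable, since only $n,s\le|i|$ need be tried. Given a word in $a^{\pm1}$ and $b^{\pm1}$, multiply the matrices in $U_0$, and check whether the result is $c(z)$ with all exponents of $z$ in $I$.
\end{proof}

\begin{lemma}\label{lem:res}
The group $H$ is residually $3$-finite.
\end{lemma}

\begin{proof}
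Let $g\in U_0$ be non-trivial in $U_0(I)$. We show that $g$ is non-trivial in $U_q(I)$ when $q$ is a large enough power of $3$.

For large $q$, the finitely many monomials occurring in the entries of $g$ remain distinct in $\Lambda_q$. So if $g$ is not of the form $c(z)$, neither is its reduction, and we are done. Otherwise $g=c(z)$, where $z$ contains a monomial $t^j$ with $j\notin I$, and $t^j$ still occurs after reduction. It suffices to see that $j$ is congruent modulo $q$ to no element of $I$.

As $0\in I$, we have $j\neq0$. Let $n$ be the $3$-adic valuation of $j$. Once $q>3^n$, every integer congruent to $j$ modulo $q$ has valuation $n$. The set $I$ contains at most two such integers. They differ from $j$, so they differ from $j$ modulo $q$ for large $q$.
\end{proof}

For $n\ge0$, define
$$J_n=\{j\in\Z: j\not\equiv3^n \bmod 3^{n+1}\},\qquad P_n=U_{3^{n+1}}(J_n).$$
The group $P_n$ is a finite $3$-group whose multiplication table can be computed from $n$.

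\begin{lemma}\label{lem:halt}
The assignment $a\mapsto a$, $b\mapsto b$ extends to a homomorphism $H\to P_n$ if and only if $M_n$ does not halt.
\end{lemma}

\begin{proof}
If $M_n$ does not halt, then $I$ has no element of valuation $n$. Thus $I\subseteq J_n$, and reduction gives the homomorphism.

Suppose that $M_n$ halts in $s$ steps, and let $i=3^n+3^{n+s}$. Both $i$ and $-i$ lie in $I$, so $d_i=1$ in $H$ by \eqref{eq:d}. Modulo $3^{n+1}$ we have $i\equiv3^n$ and $-i\not\equiv3^n$, so $d_i=c(t^{3^n})\neq1$ in $P_n$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After Lemmas \ref{lem:wp} and \ref{lem:res}, only the last assertion remains. If $|\Hom(H,P_n)|$ could be computed from $n$, then Lemmas \ref{lem:list} and \ref{lem:halt} would decide whether $M_n$ halts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}]
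Finite $3$-groups are nilpotent, so $H$ is residually nilpotent. If $P$ is a finite $3$-group of order $N$, then $\gamma_N(P)=1$, and hence
$$|\Hom(H,P)|=|\Hom(H/\gamma_N(H),P)|.$$
The right-hand side can be computed from any finite presentation of $H/\gamma_N(H)$. By Theorem \ref{thm:main}, no algorithm produces such a presentation from $N$.

Likewise, an EDT0L presentation of $H$ would make $|\Hom(H,P)|$ computable, by Theorem \ref{thm:A} and Lemma \ref{lem:count}, so there is none. On the other hand, the set of all words that are trivial in $H$ is a recursive set of defining relators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noneff}]
Let $i=3^n$. All elements of $I$ are even, so $d_i\ne1$ in $H$.

Suppose that $M_n$ halts in $s$ steps, and put $q=3^{n+s}$. On matrices $(1,u,v,z)$, the operation $g\mapsto[g,a]$ multiplies $u$ by $t-1$ and $v$ by $t^{-1}-1$. In characteristic $3$ we have $(t^{\pm1}-1)^q=t^{\pm q}-1$. Applying the operation $q$ times to $b_i$ therefore gives an element $g\in\gamma_{q+1}(H)$ with
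$$u=t^{i+q}-t^i,\qquad v=t^{-i-q}-t^{-i}.$$
By \eqref{eq:comm} and \eqref{eq:d}, $[g,b]=c(u-v)=d_{i+q}d_i^{-1}$. Since $d_{i+q}=1$ in $H$, we get $d_i\in\gamma_{q+2}(H)$.

Thus if $d_{3^n}\notin\gamma_N(H)$, then $M_n$ halts in fewer than $N$ steps or never halts. An algorithm finding such an $N$ would solve the halting problem.
\end{proof}

\begin{remark}
The example in \cite{BPR} is a central quotient of Hall's group
$$\langle a,b\mid [b_i,b_j]\text{ is central for all }i,j\in\Z\rangle.$$
To obtain Theorem \ref{thm:B} with such a quotient, take $\Lambda_q=(\Z/q\Z)[t,t^{-1}]/(t^q-1)$, so that $\Lambda_0=\Z[t,t^{-1}]$. For $q\ne0$ the group $U_q$ is still a finite $3$-group. In Lemma \ref{lem:res}, require also that $q$ exceed the absolute values of all coefficients in $g$. Nothing else changes in the proofs of Theorem \ref{thm:main}, Theorem \ref{thm:B} and Corollary \ref{cor:C}. Hall's group maps onto the resulting group $H$ by \eqref{eq:comm}, and forgetting the corner entry maps $H$ onto $\Z\wr\Z$. The kernel of the composite is generated by the central elements $[b_i,b_j]$, so the kernel of the first map is central.
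\end{remark}

\end{document}
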